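\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{rem}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\MW}{\operatorname{MW}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\contr}{\operatorname{contr}}

\begin{document}

\title[Elliptic fibrations on double covers of $\PP^2$]{Elliptic fibrations and van Geemen--Sarti involutions on K3 double covers of $\PP^2$: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Comparin and Garbagnati, of the elliptic fibrations and the van Geemen--Sarti involutions on the K3 double planes branched along rational curves. The fibrations on which the cover involution acts fiberwise correspond to decompositions of $10$, $(8,3)$ and $(4,4,4)$. The other configurations are all realized by one construction, which starts from a root sublattice of $E_8$. We use no computer calculation and no classification of Niemeier lattices or of fiber configurations. We also correct one case of the original list and decide a case left open there.
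\end{abstract}

\maketitle

\section{Introduction}

A K3 surface with 2-elementary N\'eron--Severi group has a non-symplectic involution $\iota$ which acts trivially on that group. The fixed curves of $\iota$ are all rational when the rank $r$ and the length of the N\'eron--Severi group add up to $22$. These surfaces, denoted by $X_{(r,22-r,\delta)}$, are double covers of a blow up of $\PP^2$ branched along rational curves. They can have symplectic involutions as well. One source of these is the translation by a section of order 2 of an elliptic fibration, called a van Geemen--Sarti involution. Comparin and Garbagnati \cite{CG} classified the elliptic fibrations on $X_{(r,22-r,\delta)}$ according to their reducible fibers and the components met by the sections of order 2, and hence the van Geemen--Sarti involutions. Our aim is a simpler proof of this classification, that is, of Propositions 4.5, 4.8, 5.1 and 6.7 of \cite{CG} and of the resulting list of involutions.

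The cases $X_{(18,4,0)}$ and $X_{(16,6,1)}$ were first studied by Oguiso \cite{O} and Kloosterman \cite{K}. Following their method, \cite{CG} lists the numerically admissible configurations. There are more than a hundred, and they are realized one at a time by explicit divisors or pencils of plane curves. Two other approaches are known. Clingher and Malmendier \cite{CM} extract the fibrations with finite Mordell--Weil group from Shimada's computer-generated list of elliptic K3 surfaces \cite{Sh}. The Kneser--Nishiyama method, applied in \cite{Nis} to $X_{(20,2,1)}$ and $X_{(18,4,0)}$, goes through the primitive embeddings of an auxiliary lattice in the Niemeier lattices.

From \cite{O,K,CG} we keep the division into two cases: a) $\iota$ acts on the base, and b) $\iota$ acts on each fiber. We also keep the alternation of fixed and non-fixed components, and the use of the discriminant and of the height formula. From the lattice-theoretic work \cite{Nis,Sh,CM,FV} we take the principle that a fibration exists as soon as one has a definite lattice with the right invariants. What we add is a uniform way to produce these lattices. In case b) we turn the numerical conditions into one additive equation, and prove at once that every solution occurs. In case a) we write down the lattice from an embedding of two root lattices of type $A$ in $E_8$. The argument does not give the Weierstrass equations found in \cite{CG}, and we do not return to the study of the quotient surfaces made there.

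Section \ref{sec:back} states the standard facts we use. In Section \ref{sec:poss} we find necessary conditions. In Sections \ref{sec:a} and \ref{sec:b} we show that they are sufficient, which gives the classification (Propositions \ref{prop:exa}, \ref{prop:exb} and \ref{prop:general}). The van Geemen--Sarti involutions are listed in Section \ref{sec:vgs}, and the Appendix matches our solutions with the tables of \cite{CG}. The result differs from the arXiv text of \cite{CG}, whose numbering we follow, in two places. The configuration $IV^*+I_{12}$ does occur for $r=20$ (Remark \ref{rem:corr}), and no fibration of type a) on $X_{(18,4,1)}$ has a section of order 2 (Remark \ref{rem:open}).

\section{Background materials}\label{sec:back}

\subsection{Lattices}
Root lattices are positive definite, and a root is a vector of norm $2$. We write $L(n)$ for $L$ with its form multiplied by $n$. An even lattice $L$ is 2-elementary if $L^\vee/L\simeq(\Z/2\Z)^{a}$ for some $a=a(L)$. Then $\delta(L)=0$ if all the vectors of $L^\vee$ have integral norm, and $\delta(L)=1$ otherwise.

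By \cite[Theorem 3.6.2]{N1}, an indefinite even 2-elementary lattice is determined by its signature, $a$ and $\delta$. For a positive definite one of rank $n$, the same theorem gives
\begin{equation}\label{eq:milgram}
a=0\Rightarrow 8\mid n,\qquad a=1\Rightarrow n\equiv\pm1 \bmod 8,\qquad \delta=0\Rightarrow 4\mid n.
\end{equation}

\subsection{Elliptic fibrations}
All surfaces are complex and projective, and all elliptic fibrations have a zero section. For what follows see \cite{Mi,SS}.

If $f$ is the class of a fiber, the \emph{frame} is the positive definite lattice $W=(f^\perp/\Z f)(-1)$. The frame of a rational elliptic surface is $E_8$. On a rational or K3 surface the roots of $W$ span $R=\bigoplus R_F$, where $R_F$ is the root lattice of the reducible fiber $F$, and $\MW\simeq W/R$. The simple components of $F$ form the group $R_F^\vee/R_F$, whose zero is the component $\Theta_0$ met by the zero section. The torsion of $\MW$ is $(W\cap R^\vee)/R$, and its inclusion in $R^\vee/R$ records the components met by each torsion section.

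A non-zero torsion section $t$ does not meet $\Theta_0$ on any additive fiber. It satisfies the height formula
\begin{equation}\label{eq:height}
\sum_F\contr_F(t)=\begin{cases}2&\text{on a rational surface,}\\ 4&\text{on a K3 surface.}\end{cases}
\end{equation}
Here $\contr_F(t)$ is the minimal norm in the class of $t$ in $R_F^\vee/R_F$. It is $i(n-i)/n$ for the component $\Theta_i$ of $I_n$, and $3/2$ for the non-zero class of $III^*$. A fiber $I_{2h}^*$ has three non-zero classes: the \emph{near} one contributes $1$, and the two \emph{far} ones contribute $1+h/2$. We do not distinguish components exchanged by a symmetry of the Dynkin diagram. In particular near and far mean the same for $I_0^*$.

\subsection{Non-symplectic involutions on K3 surfaces}
Throughout, $X=X_{(r,22-r,\delta)}$ is any K3 surface such that $\NS(X)$ is 2-elementary of rank $r$, with invariants $a=22-r$ and $\delta$. We use the following results of Nikulin (\cite[\S4]{N2}, see also \cite[Chapter 2]{AN}).

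Such surfaces exist exactly for $11\le r\le20$, $\delta=1$ and for $r=18$, $\delta=0$, and they have $20-r$ moduli. There is an involution $\iota$ of $X$ which is the identity on $\NS(X)$ and sends the holomorphic 2-form $\omega$ to $-\omega$. Its fixed locus $C$ is a disjoint union of smooth rational curves, and $\delta=0$ if and only if $C\in2\NS(X)$.

A smooth rational curve is the only effective divisor in its class. Hence \emph{$\iota$ maps every section, and every component of a reducible fiber, to itself}. We call a curve fixed if it is fixed pointwise.

The next lemma is well known (cf.\ \cite[Corollary 2.6]{FV}).

\begin{lemma}\label{lem:real}
Let $W$ be an even positive definite 2-elementary lattice of rank $r-2$, with $a(W)=22-r$ and $\delta(W)=\delta$. Then $W$ is the frame of an elliptic fibration on $X$.
\end{lemma}

\begin{proof}
The lattices $\NS(X)$ and $U\oplus W(-1)$ have the same invariants, so they are isometric. Let $f\in U$ be primitive and isotropic. After a change of sign and reflections in $(-2)$-classes, $f$ is nef, so it is the fiber class of a genus one fibration \cite[Chapters 2 and 8]{H}. Some class in $U$ has degree $1$ on the generic fiber, which therefore has a rational point by Riemann--Roch. The frame is $W$.
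\end{proof}

\section{Elliptic fibrations on $X_{(r,22-r,\delta)}$: possibilities}\label{sec:poss}

The involution $\iota$ preserves the fiber class of every elliptic fibration on $X$, so it acts on the base. The fibration is \emph{of type a)} if this action is non-trivial, and \emph{of type b)} otherwise.

\subsection{Case a)}
We put $k(I_{2k})=k$ and $k(IV^*)=4$.

\begin{proposition}\label{prop:a}
A fibration of type a) has exactly two reducible fibers $F_0$ and $F_\infty$, each of type $I_{2k}$ or $IV^*$. It is the quadratic base change of a rational elliptic surface $S$, branched at two fibers of the corresponding types $I_k$ or $IV$, and it has the same Mordell--Weil group as $S$. With $k_v=k(F_v)$,
\[
k_0+k_\infty=r-10,\qquad \rk\MW=20-r+\#\{v: F_v=IV^*\}.
\]
The other singular fibers are $mI_1+nII$ with $m+2n=44-2r$. The pairs $I_{14}+I_6$ and $I_{12}+I_8$ do not occur.
\end{proposition}

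\begin{proof}
Let $\iota$ act on the base by $\tau\mapsto-\tau$, and let $y^2=x^3+A(\tau)x+B(\tau)$ be a minimal equation, with $\deg A\le8$ and $\deg B\le12$. Since $\iota$ preserves the zero section, it has the form $(x,y,\tau)\mapsto(\lambda^2x,\lambda^3y,-\tau)$ with $\lambda\in\C^*$. It multiplies $\omega=dx\wedge d\tau/y$ by $-\lambda^{-1}$, so $\lambda=1$. Thus $A$ and $B$ are polynomials in $\tau^2$, and they define a rational elliptic surface $S$. Every section is $\iota$-invariant, so it comes from $S$. The fibers over $\tau\ne0,\infty$ are exchanged in pairs, so they are irreducible.

Let $v\in\{0,\infty\}$. The formula for $\iota$ shows that the component $\Theta_0$ of $F_v$ is fixed, hence rational, so $F_v$ is singular. The fiber of $S$ below $F_v$ is not starred, because our equation is minimal. So it is $I_k$ with $k\geq1$, $II$, $III$ or $IV$, and $F_v$ is $I_{2k}$, $IV$, $I_0^*$ or $IV^*$ respectively.

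Suppose that two components meet transversally in a single point. There $d\iota$ has determinant $-1$ and preserves both tangent lines, so \emph{exactly one of the two components is fixed}. This excludes $IV$, whose three components meet pairwise. It also excludes $I_0^*$: the central component has four fixed points, so it is fixed, but it meets $\Theta_0$.

Let $Q\subset E_8$ be the root lattice of $S$, so that $\MW\simeq E_8/Q$. The base change raises the rank of the root lattice at $v$ by $k_v$. Hence $r-2=8+k_0+k_\infty$, and $\rk\MW=8-\rk Q$ has the stated value. The Euler number of $F_v$ is $2k_v$, which gives $m+2n$. For $I_{14}+I_6$ and $I_{12}+I_8$, the lattice $Q$ would have finite index in $E_8$ and determinant $21$ or $24$, which are not squares.
\end{proof}

\begin{proposition}\label{prop:tors}
A fibration of type a) has at most one section of order 2. If it has one, its reducible fibers are
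\begin{itemize}
\item[i)] $I_{16}+I_2$ or $I_{16}+I_4$, and the section meets $\Theta_8$ and $\Theta_0$; or
\item[ii)] $I_{12}+I_4$ or $2I_8$, and the section meets $\Theta_{k_0}$ and $\Theta_{k_\infty}$.
\end{itemize}
Moreover, $\delta=0$ if and only if there is a section as in ii) or the fibers are $2IV^*$.
\end{proposition}

\begin{proof}
View the section on $S$. There is no fiber $IV$, since this is additive with component group $\Z/3\Z$. A fiber $I_k$ contributes $0$ or $k/4$ to \eqref{eq:height}, and the second value requires $k$ even. Since $k_0+k_\infty\le10$, this leaves i) and ii). The components met are determined, so the section is unique.

By the alternation found above, the fixed components of $I_{2k}$ are those of even index. (For $k=1$ use that fixed curves are disjoint.) The fixed components of $IV^*$ are those of odd multiplicity. Let $D$ be the sum of the components of odd index of the fibers $I_{2k}$. Then $C+D\equiv F_0+F_\infty\equiv0$ modulo $2\NS(X)$, so $\delta=0$ if and only if $D/2\in\NS(X)$.

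For $2IV^*$ we have $D=0$. Otherwise $D/2$ lies in $R^\vee$, and represents the element of order 2 in the component group of each $I_{2k}$. So $D/2\in\NS(X)$ if and only if a section of order 2 meets $\Theta_k$ on each $I_{2k}$. This is case ii).
\end{proof}

\subsection{Case b)}
The fibers with a 2-elementary root lattice are $I_2$, $III$, $I_{2h}^*$, $III^*$ and $II^*$. Until Proposition \ref{prop:general}, the symbol $I_2$ in case b) stands for both $I_2$ and $III$.

\begin{definition}\label{def:conf}
Let $H=(\Z/2\Z)^d$ with $d\le2$. Its non-zero elements are called $t$ if $d=1$, and $t_1,t_2,t_3$ if $d=2$. A \emph{marked fiber} is a fiber with a homomorphism from $H$ to its component group. The following table assigns a weight to certain marked fibers. On starred fibers the homomorphism is injective. For $d=2$ we also allow the entries obtained by permuting the $t_i$ together with the coordinates.
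\[
\begin{array}{|c|c|l|l|}
\hline
&d=0&d=1&d=2\\
\hline
I_2&1&(1,0)\ \text{ if } t\mapsto\Theta_1&(1,0,0)\ \text{ if } t_2,t_3\mapsto\Theta_1\\
&&(0,1)\ \text{ if } t\mapsto\Theta_0&\\
\hline
I_{2h}^*&h+3&(h+2,1)\ \text{ if $t$ is far}&(h+1,1,1)\ \text{ if $t_1$ is near}\\
&&(2,h+1)\ \text{ if $t$ is near}&\\
\hline
III^*&4&(3,1)&\\
\hline
II^*&4&&\\
\hline\hline
\text{total}&10&(8,3)&(4,4,4)\\
\hline
\end{array}
\]
A collection of marked fibers from this table is an \emph{admissible configuration} if its weights add up to the total in the last row.
\end{definition}

The weights have the following meaning. Put $w_F=\frac12(\rk R_F+a(R_F))$. For $d=0,1,2$ the weight of $F$ is, respectively,
\begin{equation}\label{eq:weights}
w_F,\qquad \big(2\contr_F(t),\ w_F-2\contr_F(t)\big),\qquad \big(w_F-2\contr_F(t_i)\big)_{i=1,2,3}.
\end{equation}
So the weights have the required total if and only if
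\begin{equation}\label{eq:cond}
\sum_Fw_F=10+d\qquad\text{and}\qquad\sum_F\contr_F(t)=4\ \text{ for all } t\in H\setminus\{0\}.
\end{equation}
We also note that if $W$ is an even overlattice of $R=\bigoplus R_F$ of index $2^d$, then $W$ is 2-elementary with $a(W)=a(R)-2d$. Therefore
\begin{equation}\label{eq:sum}
\rk W+a(W)=2\sum_Fw_F-2d.
\end{equation}

\begin{proposition}\label{prop:b}
A fibration of type b) has $\MW\simeq(\Z/2\Z)^d$ with $d\le2$. Its reducible fibers, marked by $H=\MW$, form an admissible configuration.
\end{proposition}

\begin{proof}
On the generic fiber $\iota$ is an involution fixing the origin, so it is multiplication by $-1$. It preserves all sections and all components. Hence $\MW$ and the component groups are killed by $2$. So $\MW\simeq(\Z/2\Z)^d$ with $d\le2$, and every $R_F$ is 2-elementary.

The frame satisfies $\rk W+a(W)=20$, so \eqref{eq:sum} and \eqref{eq:height} give \eqref{eq:cond}. The group $H$ injects in the component group of each starred fiber. Thus the only marked fiber missing from the table is $I_2$ with the zero marking, for $d=2$. By \eqref{eq:weights} its weight would be $(1,1,1)$, with coordinate sum $3>w_F$. The other weights for $d=2$ have coordinate sum $w_F$, and $4+4+4=\sum w_F$. So this fiber does not occur.
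\end{proof}

\section{Elliptic fibrations on $X_{(r,22-r,\delta)}$: existence in case a)}\label{sec:a}

In this section we show that Propositions \ref{prop:a} and \ref{prop:tors} contain all the restrictions on the reducible fibers.

\begin{proposition}\label{prop:exa}
The reducible fibers of the fibrations of type a) on $X$ are exactly the following.
\begin{itemize}
\item[i)] If $\delta=1$: the pairs $I_{2k_0}+I_{2k_\infty}$ with $k_0,k_\infty\geq1$ and $k_0+k_\infty=r-10$, except $I_{14}+I_6$ and $I_{12}+I_8$; and the pair $IV^*+I_{2r-28}$ when $r\ge15$.
\item[ii)] If $\delta=0$: the pairs $I_{12}+I_4$, $2I_8$ and $2IV^*$.
\end{itemize}
The pair $I_{16}+I_4$ always has a section of order 2. The pair $I_{16}+I_2$ occurs both with and without one.
\end{proposition}

The next construction imitates $X/\iota$, which is a blow up of $S$: the vectors $e_i$ play the role of the exceptional classes, and the $b_i$ that of the branch curves. The proofs do not use this interpretation.

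\begin{construction}\label{con}
Let $F_0,F_\infty$ be types among $I_{2k}$ and $IV^*$, with $s:=k_0+k_\infty\le10$. Put $Q_v=A_{k-1}$ if $F_v=I_{2k}$ (so $Q_v=0$ if $k=1$), and $Q_v=A_2$ if $F_v=IV^*$. In the usual coordinates $A_{n-1}$ is spanned by $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$, $i\in\Z/n\Z$. Suppose we are given an embedding, not necessarily primitive,
\[
Q:=Q_0\oplus Q_\infty\subset E_8.
\]
Let $L=E_8\oplus\Z^{k_0}\oplus\Z^{k_\infty}$, a unimodular lattice. For each $v$, denote by $e_i$ the orthonormal basis of $\Z^{k_v}$, and define a \emph{block} of $k_v$ vectors in $Q_v\oplus\Z^{k_v}$:
\[
\begin{array}{ll}
F_v=I_{2k}:& b_i=\alpha_i+e_i+e_{i+1}\quad(i\in\Z/k\Z);\\[2pt]
F_v=IV^*:& b_i=\alpha_i+e_0+e_i\quad(i=1,2,3),\qquad b_0=e_1+e_2+e_3-e_0.
\end{array}
\]
These $s$ vectors have norm $4$ and are pairwise orthogonal. We put
\[
M=L+\sum\Z\,\frac{b_i}{2},\qquad W=M(2).
\]
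\end{construction}

\begin{lemma}\label{lem:W}
The lattice $W$ is even and 2-elementary, of rank $8+s$, with $a(W)=12-s$. Its root lattice is $R\simeq R_{F_0}\oplus R_{F_\infty}$, and $W/R\simeq E_8/Q$. If $\delta(W)=0$, then $s=8$.
\end{lemma}

\begin{proof}
In this proof $x\cdot y$ and $x^2$ denote the form of $L$, which is half the form of $W$. Write the sum $b$ of a subset of the $b_i$ as $b=\alpha+u$, with $\alpha\in Q$ and $u\in\Z^s$. Let $m$ be the number of odd coordinates of $u$. Then
\begin{equation}\label{eq:key}
\alpha^2\le m,\quad\text{and $m=0$ if and only if the subset is a union of blocks.}
\end{equation}
It is enough to check this on one block. For $I_{2k}$, both $\alpha^2$ and $m$ count the indices $i$ such that exactly one of $b_{i-1},b_i$ is in the subset. For $IV^*$, the vector $\alpha$ is zero or a root. The empty and the full subset give $\alpha=0$ and $m=0$, and the other subsets give $m=2$ or $4$.

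\emph{Invariants.} The form of $W$ is integral on the generators, and their norms are even. So $W$ is even. Since $W^\vee=\frac12M^\vee\subset\frac12L$, it is 2-elementary. By \eqref{eq:key}, $b\in2L$ exactly for the four unions of blocks. Hence $[M:L]=2^{s-2}$ and $\det W=2^{8+s}/2^{2s-4}=2^{12-s}$.

\emph{Roots.} Let $R\subset W$ be spanned by all the $e_i$ and $b_i/2$. Its elements are the vectors $b/2+y$ with $b$ as above and $y\in Q\oplus\Z^s$. For $I_{2k}$, the roots $-e_1,b_1/2,\dots,-e_k,b_k/2$ form the extended diagram $\widetilde A_{2k-1}$. For $IV^*$, the root $b_0/2$ and the three arms $(-e_i,b_i/2)$ form $\widetilde E_6$, and $e_0$ is in their span. So $R\simeq R_{F_0}\oplus R_{F_\infty}$.

Let $x$ be any root of $W$, and write $2x=\xi+z$ with $\xi\in E_8$ and $z\in\Z^s$. Then $\xi^2+z^2=4$, and $2x\equiv b\bmod 2L$ for some $b=\alpha+u$. By \eqref{eq:key}, $\alpha^2\le m\le z^2$. So the norms of the two vectors $(\xi\pm\alpha)/2\in E_8$ add up to $(\xi^2+\alpha^2)/2\le2$, and one of these vectors is zero. Thus $\xi=\pm\alpha$ and $x-b/2\in Q\oplus\Z^s$. This proves $x\in R$.

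\emph{Quotient.} As groups, $W=E_8+R$. If $b/2+y\in R$ lies in $E_8$, then $m=0$, so $\alpha=0$ and the vector lies in $Q$. Hence $E_8\cap R=Q$ and $W/R\simeq E_8/Q$.

\emph{Parity.} Let $\kappa$ be the sum of all the $e_i$ of both blocks, so that $x^2\equiv x\cdot\kappa\bmod2$ on $L$. If $\delta(W)=0$, then $x^2$ is even for all $x\in M^\vee$, and so $\kappa/2\in M$. Its norm in $W$ is $s/2$, so $s=4$ or $8$. For $s=4$ it would be a root lying in neither summand of $R$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exa}]
By Propositions \ref{prop:a} and \ref{prop:tors} no other pair occurs.

Given an embedding $Q\subset E_8$, put $r=10+s$. By Lemma \ref{lem:W}, surfaces $X_{(r,22-r,\delta(W))}$ exist, and by Lemma \ref{lem:real} each of them has a fibration with frame $W$. This fibration is not of type b): indeed $R$ is 2-elementary only if $R=A_1^2$, and then $W/R$ is infinite. So it is of type a), with fibers $F_0+F_\infty$ and $\MW\simeq E_8/Q$. By Proposition \ref{prop:tors}, $\delta(W)=0$ exactly when the fibers are $2IV^*$, or $s=8$ and $E_8/Q$ has an element of order 2.

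It remains to choose the embeddings. Deleting a vertex of multiplicity $n$ from an extended Dynkin diagram gives a sublattice of index $n$. Thus $E_8$ contains $A_8$, $A_7\oplus A_1$ and $A_4^2$, with index $3$, $4$ and $5$. These give $I_{18}+I_2$, $I_{16}+I_4$ and $2I_{10}$. The index is determined by $\det Q$, so every fibration with fibers $I_{16}+I_4$ has $|\MW|=4$.

For every other pair in the statement, $Q=A_{p-1}\oplus A_{q-1}$ with $p+q\le9$. We embed it as a subdiagram of $A_8\subset E_8$. Then $E_8/Q$ has no element of order 2, because $A_8/Q$ is free and $E_8/A_8$ has order 3. This gives the rest of i), and $2IV^*$.

Finally, $A_7\subset E_7$, $A_5\oplus A_1\subset E_6$ and $A_3^2\subset D_6$ have index 2. Viewed in $E_8$, they give $I_{16}+I_2$, $I_{12}+I_4$ and $2I_8$ with a section of order 2.
\end{proof}

\begin{rem}\label{rem:corr}
In \cite[Proposition 5.1]{CG} the pair $IV^*+I_{12}$ is excluded by a comparison of discriminants. That comparison needs a finite Mordell--Weil group, whereas here the rank is $1$. With this pair, $X_{(20,2,1)}$ has four configurations of type a) and nine of type b), in agreement with the thirteen found by Nishiyama \cite{Nis}.
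\end{rem}

\section{Elliptic fibrations on $X_{(r,22-r,\delta)}$: existence in case b)}\label{sec:b}

We attach invariants $(r,\delta)$ to an admissible configuration. Put $R=\bigoplus R_F$ and
\begin{equation}\label{eq:r}
r=2+\rk R=12+d+\sum_F(\rk R_F-w_F).
\end{equation}
The summand is $0$, $h+1$, $3$, $4$ for $I_2$, $I_{2h}^*$, $III^*$, $II^*$ respectively. Let $c\in R^\vee/R$ be the class which is non-zero on each $I_2$ and $III^*$, near on each $I_{2h}^*$ with $h$ odd, and zero on the other fibers. Put $\delta=0$ if $c$ is in the image of $H$, and $\delta=1$ otherwise.

\begin{proposition}\label{prop:exb}
The configurations of the fibrations of type b) on $X_{(r,22-r,\delta)}$ are exactly the admissible configurations with invariants $(r,\delta)$. Every admissible configuration occurs in this way.
\end{proposition}

\begin{proof}
Take an admissible configuration. By \eqref{eq:cond}, each non-zero element of $H$ maps to a class of minimal norm $4$ in $R^\vee/R$. So $H$ embeds in $R^\vee/R$. Its preimage $W\subset R^\vee$ is an even lattice, and all the roots of $W$ lie in $R$. By \eqref{eq:sum}, $W$ is 2-elementary of rank $r-2$, with $a(W)=22-r$.

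On each summand of $R^\vee$ one has $x^2\equiv x\cdot c\bmod\Z$. Hence $\delta(W)=0$ if and only if $c\cdot W^\vee\subset\Z$, that is, $c\in H$. So $\delta(W)=\delta$.

We check that surfaces with these invariants exist. By \eqref{eq:r}, $r\ge12$. By \eqref{eq:milgram}, the pair $(\rk W,a(W))$ is neither $(20,0)$ nor $(19,1)$, so $r\le20$. If $\delta=0$, then \eqref{eq:milgram} gives $r=14$ or $18$. For $r=14$, formula \eqref{eq:r} leaves $I_2^*+6I_2$ and $2I_0^*+4I_2$ with $d=0$, $I_0^*+8I_2$ with $d=1$, and $12I_2$ with $d=2$. In the last two cases a non-zero element of $H$ is non-zero on only six, respectively eight, fibers $I_2$. So $c\notin H$ in all four cases.

Lemma \ref{lem:real} now gives a fibration with frame $W$ on every $X_{(r,22-r,\delta)}$. Its root lattice is $R$ and its Mordell--Weil group is $H\subset R^\vee/R$, so it has the given configuration. Conversely, a fibration of type b) has an admissible configuration by Proposition \ref{prop:b}. Its frame is the lattice $W$ above, so the configuration has the invariants of the surface.
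\end{proof}

In particular $r\ge12$ for both types, so $X_{(11,11,1)}$ has no elliptic fibration.

The frame does not distinguish $III$ from $I_2$, and it does not see the fibers $II$. In \cite[Proposition 6.7]{CG} each configuration is realized on the general surface without such fibers. We recover this by a count of parameters, as in \cite[Proposition 6.1]{K}.

\begin{proposition}\label{prop:general}
If $r=20$, or if $X$ is very general in its family, then no fibration of type b) on $X$ has a fiber $II$ or $III$. The singular fibers are then those of the configuration, together with as many fibers $I_1$ as are needed to reach Euler number $24$.
\end{proposition}

\begin{proof}
Suppose that a fibration $y^2=x^3+Ax+B$ of type b) has a fiber $II$ or $III$. Put $\Delta=4A^3+27B^2$ and $J=4A^3/\Delta$.

Assume that $J$ is constant. Then $A=0$ or $B=0$, so an automorphism of $X$ multiplies $\omega$ by a non-real number. For $r<20$ this confines the period to countably many proper linear subspaces. For $r=20$, the only configurations without a fiber $I_n^*$, $n>0$, are $2II^*+2I_2$ and $2III^*+I_0^*$ (see the Appendix). Their Euler number is already $24$, which leaves no room for $II$ or $III$.

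Assume that $J$ is not constant. Then
\[
J'=-108A^2B\,\Gamma/\Delta^2,\qquad \Gamma=2AB'-3A'B.
\]
Up to a constant, $\Gamma$ is the Jacobian of the binary forms $A$ and $B$, so it has $18$ zeros on $\PP^1$. The orders of $A$, $B$, $\Delta$ and $J$ at a fiber give
\[
\begin{array}{c|ccccccc}
F&I_2&I_n^*\ (n>0)&III^*&II^*&II&III&I_0^*\\
\hline
\operatorname{ord}\Gamma\ge&1&n+4&7&8&1&2&5
\end{array}
\]
This bound is $\rk R_F$ in the first four cases and $\rk R_F+1$ in the last three. A critical point of $J$ with $J\ne0,1,\infty$ lies under a smooth fiber or a fiber $I_0^*$, and it gives one more zero of $\Gamma$. Let $\beta$ be the number of critical values other than $0,1,\infty$, and let $\mu$ be the number of fibers $I_0^*$. We obtain $18\ge(r-2)+1+\mu+\beta$, that is, $\mu+\beta<20-r$.

For $r=20$ this is a contradiction. In general $\deg J\le24$, so by the Riemann existence theorem the critical values determine the cover $J$ up to finitely many choices. The fibration is determined by $J$ and by the positions of its starred fibers, and those other than $I_0^*$ lie over $J=0,1,\infty$. So $X$ belongs to one of finitely many families of dimension less than $20-r$.
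\end{proof}

\section{Van Geemen--Sarti involutions and isogenies}\label{sec:vgs}

We can now list the sections of order 2.

\begin{proposition}\label{prop:vgs}
The van Geemen--Sarti involutions on $X_{(r,22-r,\delta)}$ are the translations by the following sections, and all the cases occur.
\begin{itemize}
\item[a)] The unique section of order 2, meeting the components given in Proposition \ref{prop:tors}, on:
\begin{itemize}
\item every fibration with reducible fibers $I_{16}+I_4$, for $r=20$;
\item some, but not all, of those with reducible fibers $I_{16}+I_2$, for $r=19$;
\item every fibration with reducible fibers $I_{12}+I_4$ or $2I_8$, for $(r,\delta)=(18,0)$.
\end{itemize}
\item[b)] The non-zero sections of the fibrations with an admissible configuration of invariants $(r,\delta)$ and $d=1$ or $2$. They meet the components given in Definition \ref{def:conf}.
\end{itemize}
\end{proposition}

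\begin{proof}
Case a) follows from Propositions \ref{prop:tors} and \ref{prop:exa}, and case b) from Propositions \ref{prop:b} and \ref{prop:exb}.
\end{proof}

\begin{rem}\label{rem:open}
In \cite[Remark 7.2]{CG} it is left open whether $X_{(18,4,1)}$ has a fibration with reducible fibers $I_{12}+I_4$ or $2I_8$ and a section of order 2. By Proposition \ref{prop:tors} it does not.
\end{rem}

\begin{rem}
The singular fibers of the 2-isogenous surface are obtained from these data by the usual local rules \cite[\S3.2]{GS}. A fiber $I_n$ becomes $I_{2n}$ if the section meets $\Theta_0$, and $I_{n/2}$ otherwise. A fiber $I_{2h}^*$ becomes $I_{4h}^*$ if the section is near, and $I_h^*$ if it is far. The types $III$ and $III^*$ do not change.
\end{rem}

\section{Appendix: Table}

The weights of the fibers $I_2$ are the unit vectors. So, to list the admissible configurations, one chooses starred fibers whose weights add up to at most the total in each coordinate. There is then exactly one way to complete the choice with marked fibers $I_2$. Up to renumbering the $t_i$, this gives $35$, $38$ and $17$ configurations for $d=0$, $1$ and $2$.

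The table shows their starred fibers. For $d=1$ the section is near on the underlined fibers and far on the other fibers $I_{2h}^*$. For $d=2$, different fibers $I_{2h}^*$ with $h>0$ have different near sections, except in the entry $(2I_2^*)_{=}$. We have $\delta=1$ except in the rows marked $\delta=0$. The last column gives, in the same order, the labels used in \cite[\S8.1]{CG}.

{\scriptsize
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|l|l|}
\hline
r&d&\text{starred fibers}&\text{cases}\\
\hline
12&0&\text{none}&\\
\hline
13&0&I_0^*&1\\
&1&\text{none}&2\\
\hline
14&0&I_2^*,\ \ 2I_0^*&1,2\\
&1&I_0^*&3\\
&2&\text{none}&4\\
\hline
15&0&III^*,\ \ I_4^*,\ \ I_2^*+I_0^*,\ \ 3I_0^*&1,2,3,5\\
&1&I_2^*,\ \ \underline{I_2^*},\ \ 2I_0^*&4a,4b,6\\
&2&I_0^*&7\\
\hline
16&0&II^*,\ \ III^*+I_0^*,\ \ I_6^*,\ \ I_4^*+I_0^*,\ \ 2I_2^*,\ \ I_2^*+2I_0^*&1,2,4,5,7,8\\
&1&III^*,\ \ I_4^*,\ \ \underline{I_4^*},\ \ I_2^*+I_0^*,\ \ \underline{I_2^*}+I_0^*,\ \ 3I_0^*&3,6a,6b,9a,9b,11\\
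&2&I_2^*,\ \ 2I_0^*&10,12\\
\hline
17&0&II^*+I_0^*,\ \ III^*+I_2^*,\ \ III^*+2I_0^*,\ \ I_8^*,\ \ I_6^*+I_0^*,\ \ I_4^*+I_2^*&1,2,3,5,6,8\\
&1&III^*+I_0^*,\ \ I_6^*,\ \ I_4^*+I_0^*,\ \ I_2^*+2I_0^*,\ \ 2I_2^*,\ \ I_2^*+\underline{I_2^*}&4,7,9,11,14a,14b\\
&2&I_4^*,\ \ I_2^*+I_0^*,\ \ 3I_0^*&10,12,13\\
\hline
18&0&II^*+2I_0^*,\ \ I_8^*+I_0^*,\ \ 2I_4^*&2,8,13\\
\delta=0&1&III^*+\underline{I_2^*},\ \ I_4^*+2I_0^*&5b,15\\
&2&I_6^*,\ \ 4I_0^*,\ \ (2I_2^*)_{=}&12,19,20a\\
\hline
18&0&II^*+I_2^*,\ \ 2III^*,\ \ III^*+I_4^*,\ \ I_{10}^*,\ \ I_6^*+I_2^*&1,3,4,7,10\\
&1&III^*+I_2^*,\ \ III^*+2I_0^*,\ \ I_8^*,\ \ I_6^*+I_0^*,&5a,6,9,11,\\
&&I_4^*+I_2^*,\ \ I_4^*+\underline{I_2^*},\ \ 2I_2^*+I_0^*&14a,14b,17\\
&2&I_4^*+I_0^*,\ \ I_2^*+2I_0^*,\ \ 2I_2^*&16,18,20b\\
\hline
19&0&II^*+III^*,\ \ II^*+I_4^*,\ \ III^*+I_6^*,\ \ I_{12}^*&1,2,4,7\\
&1&2III^*,\ \ III^*+I_4^*,\ \ III^*+I_2^*+I_0^*,\ \ I_{10}^*,&3,5,6,8,\\
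&&I_8^*+I_0^*,\ \ I_6^*+\underline{I_2^*},\ \ I_6^*+I_2^*,\ \ 2I_4^*&9,10a,10b,11\\
&2&I_4^*+I_2^*,\ \ 2I_2^*+I_0^*&12,13\\
\hline
20&0&2II^*,\ \ II^*+I_6^*,\ \ I_{14}^*&1,2,5\\
&1&2III^*+I_0^*,\ \ III^*+I_6^*,\ \ I_{12}^*,\ \ I_8^*+\underline{I_2^*}&3,4,6,7\\
&2&2I_4^*,\ \ 3I_2^*&8,9\\
\hline
\end{array}
\]
}

\end{document}
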